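\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\III}{III}

\title{Kumar's K3 surfaces and the six terms of a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Kumar attaches to a curve $C$ of genus $2$ an elliptic K3
surface with fibers of type $\II^*$ and $\III^*$, written in terms of
the Igusa-Clebsch invariants, whose quotient by a Nikulin involution is
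the Kummer surface of the Jacobian of $C$. We give a short proof which
applies to every $C$ and can be checked by hand. Both the Kummer surface
and the invariants are expressed through the six terms of one
$3\times 3$ determinant.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we return to the explicit correspondence between curves
of genus $2$ and elliptic K3 surfaces with fibers of type $E_8$ and
$E_7$. Shioda and Inose \cite{SI} constructed the K3 surfaces of Picard
number $20$ as double covers of Kummer surfaces, and Morrison \cite{Mo}
developed the general theory of such covers. For the Jacobian of a genus
$2$ curve $C$, the cover was studied by Galluzzi, Lombardo and Dolgachev
\cite{GLD}. Kumar \cite{K1} found its equation.

The hard part of Kumar's theorem is to show that $\Km(J(C))$ has an
elliptic fibration with a prescribed Weierstrass equation. His proof
locates the fibration in the N\'eron-Severi lattice using work of Naruki
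\cite{Na}, realizes it by a pencil of plane quintics, and builds the
Weierstrass coordinates from forms of degrees $16$ and $18$. The
equation is then verified by computer. The fibration reappears as number
$23$ in his classification \cite{K2} for a very general curve. Clingher
and Doran \cite{CD1,CD2} construct the double cover from curves on a
double plane branched along six lines, and identify its parameters with
Siegel modular forms. Clingher, Malmendier and Shaska \cite{CMS} extend
the formulas to six lines in general position.

Our proof also starts from the six lines. They are described by a
$3\times3$ matrix, and we show that the double plane is birational to
\[
y^2=x\,(x-g(s))\,(x-h(s)),
\]
where the roots of the cubics $g$ and $h$ are the even and the odd terms
of its determinant. For a Kummer surface, $g-h$ is a constant multiple
of $s^2$. One linear substitution then makes the equation a quartic in
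$s$, whose Weierstrass form is Kumar's. The same six terms allow us to
evaluate the sums that define the Igusa-Clebsch invariants. No lattice
theory, modular forms, specialization or machine computation is needed.

The intermediate fibration over the $s$-line is known. On Kummer
surfaces it was found by Keum \cite{Ke} and is number $3$ in \cite{K2}.
For six general lines it is class 2.7 of Kloosterman \cite{Kl}, and
Utsumi \cite{U} computed equations for it and for the other classes. Our
linear substitution is an instance of Elkies's $2$-neighbor step, which
is used in \cite{K2} and \cite{U}. What we add is the description of $g$
and $h$ by a determinant, with its short proof (Proposition
\ref{prop:lines}), and the matching evaluation of the invariants (Lemma
\ref{lem:inv}). The construction of the Nikulin involution is Kumar's,
which we only rewrite in a symmetric form.

Section \ref{sec:covers} contains two changes of variables, and Section
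\ref{sec:K3} lists the standard facts on K3 surfaces that we use.
Section \ref{sec:genus2} treats the invariants and the Kummer surface of
$C$. The theorem is stated and proved in Section \ref{sec:main}. Section
\ref{sec:more} adds two remarks on which the proof does not depend.

\section{Preliminaries on double covers}\label{sec:covers}

Throughout, $k$ is a field of characteristic zero.

\begin{definition}
For rational functions $F,F'$ of two variables over $k$, we write
$F\sim F'$ if a birational change of variables over $k$ turns $F$ into
$F'$ times a nonzero square.
\end{definition}

In that case the surfaces $w^2=F$ and $w^2=F'$ are birational over $k$,
and $cF\sim cF'$ for all $c\in k^*$. We regard a ternary sextic form as
a function of two variables by setting a nonzero linear form equal to
$1$. Up to $\sim$, the choice of linear form does not matter.

The first lemma is the classical passage from a quartic to a cubic.

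\begin{lemma}\label{lem:quartic}
Let $K$ be a rational function field in one variable over $k$. Let
$r_1\ne r_2$ lie in $K$, and let $R(u)=c_2u^2+c_1u+c_0\in K[u]$ satisfy
$R(r_1)\neq0$. Put
\[
B=c_2r_1r_2+\tfrac12c_1(r_1+r_2)+c_0,\qquad
D=(r_1-r_2)^2\big(c_0c_2-\tfrac14c_1^2\big).
\]
Then
\[
(u-r_1)(u-r_2)R(u)\ \sim\ x\big((x-B)^2+D\big).
\]
If $R=MN$ with $M,N\in K[u]$ of degree at most one, the right side equals
\[
x\,\big(x-M(r_1)N(r_2)\big)\big(x-M(r_2)N(r_1)\big).
\]
\end{lemma}

\begin{proof}
Put $u=(r_1v-r_2)/(v-1)$. Then $(u-r_1)(u-r_2)$ is $v$ times a square, and
\[
(v-1)^2R(u)=R(r_1)v^2-2Bv+R(r_2).
\]
Comparing discriminants gives $R(r_1)R(r_2)=B^2+D$. Now put
$v=x/R(r_1)$. The last assertion holds because
$2B=M(r_1)N(r_2)+M(r_2)N(r_1)$.
\end{proof}

\begin{definition}
The \emph{even terms} of a $3\times3$ matrix $(m_{ij})$ are the three
products $m_{1\pi(1)}m_{2\pi(2)}m_{3\pi(3)}$ with $\pi$ an even
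permutation. The \emph{odd terms} are the three such products with $\pi$
odd. No signs are attached.
\end{definition}

\begin{proposition}\label{prop:lines}
Let $L_1,L_2,L_3$ be linear forms in $x_1,x_2,x_3$ over $k$ whose matrix
has no zero entry and no zero $2\times2$ minor. Let $g$ and $h$ be the
monic cubics whose roots are its even and odd terms respectively. Then
\[
x_1x_2x_3L_1L_2L_3\ \sim\ x\,(x-g(s))\,(x-h(s)).
\]
\end{proposition}

\begin{proof}
Multiplying a row or column of the matrix by $c\in k^*$ multiplies both
sides by $c$, up to $\sim$. For the right side, this is seen by
replacing $(s,x)$ with $(cs,c^3x)$. So we may assume
\[
L_1=x_1+x_2+x_3,\qquad L_2=x_1+px_2+qx_3,\qquad L_3=x_1+p'x_2+q'x_3,
\]
with $p'\ne q'$. The even terms are $p',pq',q$ and the odd terms are
$q',qp',p$.

On the plane $L_1=1$, define $u$ and $s$ by
\[
L_2=(1-u)x_1,\qquad s=q'u+(p'-q')(u-p)x_2 .
\]
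The first equation says that $(u-p)x_2+(u-q)x_3=u$. Hence
\[
x_2=\frac{s-q'u}{(p'-q')(u-p)},\qquad x_3=\frac{s-p'u}{(q'-p')(u-q)},
\]
so $(u,s)$ are birational coordinates. These formulas show that
$L_3=1+(p'-1)x_2+(q'-1)x_3$ vanishes at $u=\infty$. Therefore
\[
L_3=\frac{N(u)}{(u-p)(u-q)}
\]
with $N\in k(s)[u]$ of degree at most one. Discarding squares, we get
\[
x_1x_2x_3L_1L_2L_3\ \sim\ (u-s/p')(u-s/q')\,M(u)N(u),
\qquad M(u)=p'q'(u-1).
\]
At $u=s/q'$ we have $x_2=0$ and $x_3=u/(u-q)$, so $L_3=(s-q)/(u-q)$ and
$N=(u-p)(s-q)$. Thus
\[
M(s/p')N(s/q')=(s-p')(s-pq')(s-q)=g(s).
\]
Exchanging $(p,p',x_2)$ with $(q,q',x_3)$ gives $M(s/q')N(s/p')=h(s)$.
Now apply Lemma \ref{lem:quartic} over $k(s)$.
\end{proof}

\section{K3 surfaces}\label{sec:K3}

We use the following standard facts. See \cite{BHPV} for (1), \cite{SS}
for (2)--(4), and \cite{Ni} for (5).

\begin{enumerate}
\item A birational map between smooth projective surfaces with trivial
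canonical class is an isomorphism.
\item An elliptic curve over $k(t)$ is the generic fiber of a relatively
minimal elliptic surface $S\to\Proj^1$. The canonical class of $S$ is
$\chi(\sO_S)-2$ times the class of a fiber.
\item Suppose the curve is $y^2=x^3+a_4x+a_6$, where $a_4,a_6\in k[t]$,
$\deg a_4\le8$ and $6<\deg a_6\le12$, and there is no finite point at
which $a_4$ and $a_6$ vanish to orders at least $4$ and $6$. Then $S$ is
a K3 surface, and $dt\wedge dx/y$ is a regular $2$-form on it.
\item In (3), a fiber has type $\III^*$ (or $E_7$) if $a_4,a_6$ vanish
to orders $3$ and at least $5$. It has type $\II^*$ (or $E_8$) if they
vanish to orders at least $4$ and exactly $5$. The orders at $\infty$
are $8-\deg a_4$ and $12-\deg a_6$.
\item A \emph{Nikulin involution} is an involution of a K3 surface that
fixes a nonzero regular $2$-form. The minimal resolution of the quotient
is a K3 surface, called the quotient K3 surface.
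\end{enumerate}

Since $\chi(\sO_S)$ is a birational invariant, (1) and (2) show that if
$S$ is birational to a K3 surface, then it is isomorphic to it. So we
can work entirely with function fields.

\section{Genus $2$ curves}\label{sec:genus2}

\subsection{Background: invariants}

Let $C$ be the curve $y^2=f(x)=f_6\prod_{i=1}^6(x-\theta_i)$, where the
$\theta_i$ are distinct. From now on we enlarge $k$ to contain the
$\theta_i$, and we write $(ij)=\theta_i-\theta_j$. The Igusa-Clebsch
invariants \cite{I} are
\begin{align*}
I_2&=f_6^2\sum_{15}(12)^2(34)^2(56)^2,\\
I_4&=f_6^4\sum_{10}(12)^2(23)^2(31)^2(45)^2(56)^2(64)^2,\\
I_6&=f_6^6\sum_{60}(12)^2(23)^2(31)^2(45)^2(56)^2(64)^2(14)^2(25)^2(36)^2,\\
I_{10}&=f_6^{10}\prod_{i<j}(ij)^2\ \neq\ 0 .
\end{align*}
The first sum is over the partitions of $\{1,\dots,6\}$ into three
pairs, and the second is over the partitions into two triples. The third
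is over the partitions into two triples together with a matching between
the triples.

Consider the matrix with entries $(ij)$, for $1\le i\le3$ and
$4\le j\le6$. Let $a$ run over its even terms and $b$ over its odd
terms. The matrix has rank at most two, so $\sum a=\sum b$. Call this
sum $\sigma$. Both $\prod a$ and $\prod b$ equal the product $\rho\ne0$
of the nine entries. Put
\[
\alpha=\sum\rho/a,\qquad \beta=\sum\rho/b,\qquad \mu=\alpha+\beta .
\]
Thus the elementary symmetric functions of the $a$'s are
$\sigma,\alpha,\rho$, and those of the $\rho/a$ are
$\alpha,\sigma\rho,\rho^2$. In particular
\begin{equation}\label{eq:sums}
\sum a^2=\sigma^2-2\alpha,\qquad \sum(\rho/a)^2=\alpha^2-2\sigma\rho .
\end{equation}
The same holds for the $b$'s, with $\beta$ in place of $\alpha$.

\begin{lemma}\label{lem:inv}
If $f$ is monic, then
\begin{gather*}
I_2=6\sigma^2-8\mu,\qquad I_4=4\mu^2-12(\alpha\beta+\sigma\rho),\qquad
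I_{10}=\rho^2(\alpha-\beta)^2,\\
I_2I_4-3I_6=-8\mu^3+36\mu\alpha\beta-18\mu\sigma\rho+108\rho^2 .
\end{gather*}
\end{lemma}

\begin{proof}
Cauchy's determinant formula gives
\[
\alpha-\beta=\rho\det\big(1/(ij)\big)=\pm(12)(23)(31)(45)(56)(64),
\]
and hence the formula for $I_{10}$.

An even and an odd term share exactly one entry of the matrix, and this
matches the nine pairs $(a,b)$ with the nine entries. The entry $(14)$
belongs to $a=(14)(25)(36)$ and $b=(14)(26)(35)$, for which
\[
a-b=(14)(23)(56),\qquad \rho/b-\rho/a=(15)(16)(56)\,(23)(24)(34).
\]
Permuting the indices, we see that the fifteen summands of $I_2$ are the
$a^2$, the $b^2$ and the nine $(a-b)^2$. Likewise the ten summands of
$I_4$ are $(\alpha-\beta)^2$ and the nine $(\rho/a-\rho/b)^2$. Write
$W=\sum a^2+\sum b^2=2\sigma^2-2\mu$. By \eqref{eq:sums},
\[
I_2=4W-2\sigma^2,\qquad
I_4=(\alpha-\beta)^2+3(\alpha^2+\beta^2-4\sigma\rho)-2\alpha\beta,
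\]
which are the stated values.

To obtain $I_6$, we weight each summand of $I_4$ by the sum of the six
summands of $I_2$ that match its two triples. The weight of
$(\alpha-\beta)^2$ is $W$. For the pair $(a,b)$ displayed above, the
triples are $\{1,5,6\}$ and $\{2,3,4\}$. Their matchings give $a^2$,
$b^2$ and the squared differences belonging to the entries $(25)$,
$(36)$, $(26)$, $(35)$. So the weight of $(\rho/a-\rho/b)^2$ is
\[
a^2+b^2+\sum_{b'}(a-b')^2+\sum_{a'}(a'-b)^2=W+2(a+b)(a+b-\sigma),
\]
where $a'$ and $b'$ run over the two other even and odd terms. By
symmetry this holds for all nine pairs. Hence $I_6=WI_4+2Z$, where
\begin{align*}
Z&=\sum_{a,b}\Big(\frac\rho a-\frac\rho b\Big)^2(a+b)(a+b-\sigma)\\
&=\rho^2\sum_{a,b}\Big(\frac{a^2-\sigma a}{b^2}+\frac{b^2-\sigma b}{a^2}
+\frac\sigma a+\frac\sigma b-2\Big)\\
&=-2\alpha(\beta^2-2\sigma\rho)-2\beta(\alpha^2-2\sigma\rho)
+3\mu\sigma\rho-18\rho^2\\
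&=\mu(7\sigma\rho-2\alpha\beta)-18\rho^2 .
\end{align*}
Since $I_2-3W=-2\mu$, we get $I_2I_4-3I_6=-2\mu I_4-6Z$, which is the
last formula.
\end{proof}

\subsection{Kummer surface}

Let $Y=\Km(J(C))$ be the K3 surface obtained by resolving
$J(C)/\{\pm1\}$. The map $\{P_1,P_2\}\mapsto[P_1+P_2-K_C]$ from the
symmetric square of $C$ to $J(C)$ is birational, and $-1$ corresponds to
applying the hyperelliptic involution to both points. Write
$P_i=(\xi_i,\eta_i)$. Then $k(Y)$ is generated by $w=\eta_1\eta_2/f_6$
and the coefficients of $\phi(x)=(x-\xi_1)(x-\xi_2)$. This gives the
classical model
\[
w^2=\prod_{i=1}^6\phi(\theta_i)
\]
of $Y$ as a double cover of the projective plane of quadratic
polynomials $\phi$.

Take linear coordinates on this plane from the partial fraction expansion
\[
\frac{\phi(x)}{(\theta_1-x)(\theta_2-x)(\theta_3-x)}
=\sum_{i=1}^3\frac{x_i}{\theta_i-x}.
\]
Then $\phi(\theta_1)=(21)(31)x_1$, and similarly for $\theta_2$ and
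$\theta_3$, so
\[
\prod_{i=1}^6\phi(\theta_i)=-\rho\,(12)^2(23)^2(31)^2\,x_1x_2x_3
\prod_{j=4}^6\ \sum_{i=1}^3\frac{x_i}{(ij)} .
\]
Discard the square, and absorb $-\rho$ into one of the last three linear
forms. The matrix of these forms has even terms $-\rho/a$ and odd terms
$-\rho/b$. Its $2\times2$ minors are nonzero because the $\theta_i$ are
distinct. By Proposition \ref{prop:lines}, $Y$ is birational over $k$ to
\begin{equation}\label{eq:gh}
y^2=x\,(x-g(s))\,(x-h(s)),\qquad
\begin{aligned}
g(s)&=s^3+\alpha s^2+\sigma\rho s+\rho^2,\\
h(s)&=s^3+\beta s^2+\sigma\rho s+\rho^2 .
\end{aligned}
\end{equation}

\section{The elliptic K3 surface attached to a genus $2$ curve}\label{sec:main}

\subsection{The surface with $E_8$ and $E_7$ fibers}\label{sec:X}

Put
\[
P(t)=t^3-\frac{I_4}{12}t+\frac{I_2I_4-3I_6}{108},\qquad
Q(t)=I_{10}\Big(t-\frac{I_2}{24}\Big).
\]
Since $Q$ and $P^2+Q$ are nonzero, the equation
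\begin{equation}\label{eq:Y}
y^2=x^3-2P(t)x^2+\big(P(t)^2+Q(t)\big)x
\end{equation}
defines an elliptic curve over $k(t)$. Let $X$ be the elliptic surface
\begin{equation}\label{eq:X}
y^2=x^3-t^3\Big(\frac{I_4}{12}t+1\Big)x
+t^5\Big(\frac{I_{10}}4t^2+\frac{I_2I_4-3I_6}{108}t+\frac{I_2}{24}\Big).
\end{equation}
Here $a_4$ has degree at most $4$, a triple zero at $t=0$ and no other
multiple zero. The coefficient $a_6$ has degree $7$ and is divisible by
$t^5$. By facts (3) and (4), $X$ is a K3 surface with an $E_8$ fiber at
$\infty$ and an $E_7$ fiber at $0$.

\begin{lemma}\label{lem:X}
The surface $X$ has a Nikulin involution whose quotient is birational to
\eqref{eq:Y}.
\end{lemma}

\begin{proof}
Put $\tau=x/t^2$, $\eta=y/t^3$, $v=I_{10}t/4$ and
$v'=-(\tau-I_2/24)/t$. Dividing \eqref{eq:X} by $t^6$ gives the
birational model
\[
\eta^2=P(\tau)+v+v',\qquad 4vv'=-Q(\tau).
\]
It has the involution $\iota(\tau,v,v',\eta)=(\tau,v',v,-\eta)$, which
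is an automorphism of $X$ by fact (1). Since $vv'$ is a function of
$\tau$,
\[
\frac{dt\wedge dx}{y}=\frac{dv}{v}\wedge\frac{d\tau}{\eta}
=-\frac{dv'}{v'}\wedge\frac{d\tau}{\eta},
\]
so $\iota$ is a Nikulin involution.

The functions $\tau$, $x'=\eta^2$ and $y'=\eta(v-v')$ are invariant.
Together with the square root $\eta$ of $x'$ they generate $k(X)$, so
they generate the fixed field of $\iota$. They satisfy
\[
y'^2=x'\big((v+v')^2-4vv'\big)=x'\big((x'-P(\tau))^2+Q(\tau)\big),
\]
which is \eqref{eq:Y}.
\end{proof}

\subsection{Main theorem}

\begin{theorem}[Kumar \cite{K1}]\label{thm:main}
Let $C$ be any curve of genus $2$, with Igusa-Clebsch invariants
$I_2,I_4,I_6,I_{10}$. Then $Y=\Km(J(C))$ has an elliptic fibration with
Weierstrass equation \eqref{eq:Y}. Equation \eqref{eq:X} defines an
elliptic K3 surface $X$ with an $E_8$ fiber at $t=\infty$ and an $E_7$
fiber at $t=0$, and $Y$ is the quotient K3 surface of $X$ by a Nikulin
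involution.
\end{theorem}

\begin{remark}
The surface $X$, the involution and the map to \eqref{eq:Y} are defined
over $\Q(I_2,I_4,I_6,I_{10})$. The proof identifies \eqref{eq:Y} with
$Y$, without a quadratic twist, over any field $k$ over which $f$
splits.
\end{remark}

\subsection{Completion of proof}

By Sections \ref{sec:K3} and \ref{sec:X}, it remains to show that $Y$ is
birational to \eqref{eq:Y}. Rescaling $f$, or changing the coordinate on
$\Proj^1$, replaces each $I_d$ by $c^dI_d$ for some $c\in k^*$. In
\eqref{eq:Y} this is undone by $(t,x,y)\mapsto(c^2t,c^6x,c^9y)$. So we
may take $f$ to be a monic sextic.

In \eqref{eq:gh}, replace $x$ by the variable $z$ defined by
\[
x=zs^2+\sigma\rho s+\rho^2 .
\]
Then $x-g(s)=s^2(z-\alpha-s)$ and $x-h(s)=s^2(z-\beta-s)$, so
\[
x\,(x-g(s))\,(x-h(s))\ \sim\
\big(s-(z-\alpha)\big)\big(s-(z-\beta)\big)\big(zs^2+\sigma\rho s+\rho^2\big).
\]
We have $\alpha\ne\beta$ because $I_{10}\neq0$. Lemma \ref{lem:quartic}
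over $k(z)$ shows that $Y$ is birational to $y^2=x((x-B)^2+D)$, with
\[
B=z(z-\alpha)(z-\beta)+\sigma\rho\Big(z-\frac\mu2\Big)+\rho^2,\qquad
D=\rho^2(\alpha-\beta)^2\Big(z-\frac{\sigma^2}4\Big).
\]
Finally, put $z=t+\mu/3$. Then
\begin{align*}
B&=t^3-\Big(\frac{\mu^2}3-\alpha\beta-\sigma\rho\Big)t
-\frac{2\mu^3}{27}+\frac{\mu\alpha\beta}3-\frac{\mu\sigma\rho}6+\rho^2,\\
D&=\rho^2(\alpha-\beta)^2\Big(t-\frac{6\sigma^2-8\mu}{24}\Big).
\end{align*}
By Lemma \ref{lem:inv}, $B=P(t)$ and $D=Q(t)$. This proves Theorem
\ref{thm:main}. \qed

\section{The Satake sextic and the Shioda-Inose structure}\label{sec:more}

\begin{remark}
Up to scaling, $P^2+Q$ is the Satake sextic studied by Malmendier and
Shaska \cite{MS}. In the last step above, the identity
$B^2+D=R(r_1)R(r_2)$ reads $P^2+Q=g(z-\alpha)\,h(z-\beta)$. The six
roots of the sextic are therefore
\[
t=\alpha-\frac\mu3-\frac\rho a\qquad\text{and}\qquad
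t=\beta-\frac\mu3-\frac\rho b .
\]
\end{remark}

\begin{remark}
Over $\C$, the involution $\iota$ is a Shioda-Inose structure: it
induces a Hodge isometry $T_X(2)\cong T_Y$ of transcendental lattices.
By the proof of \cite[Theorem 5.7]{Mo}, this holds for any Nikulin
involution that exchanges two orthogonal copies of $E_8(-1)$ in
$\NS(X)$. The two copies indicated in \cite{K1} exist for every $C$, as
follows.

The map $\iota$ is translation by the $2$-torsion section $T=(0,0)$ of
the fibration
\[
(v\eta)^2=v^3+P(\tau)v^2-\tfrac14Q(\tau)v,
\]
which has an $\I_{10}^*$ fiber at $\tau=\infty$. In the height formula
\cite{SS} for $T$, the local contributions add up to $4$. The only
finite one is $1/2$, at the zero of $Q$. So the contribution at $\infty$
is $7/2$, which means that $T$ meets a far simple component. Hence
$\iota$ reverses the chain of eleven double components. The zero
section, the two near simple components and the first five double
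components form an $E_8$ diagram, and it is disjoint from its image.
\end{remark}

\end{document}
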